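\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}

\title{Three Is a Crowd:\\ Tight Bounds for Streaming Edge Coloring of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many colors does it take to color a stream of hyperedges, so that
intersecting edges get different colors, when there is no room to remember the
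colors already given? For $n$ vertices, maximum degree $\Delta$ and edges of a
fixed size $r$, the greedy algorithm uses $O(\Delta)$ colors but needs about
$n\Delta$ bits. Whether $O(\Delta)$ colors are attainable with $\tO(n)$ bits was
asked for graphs in 2019. We answer this question negatively for every $r\ge3$
and find the right number of colors, which is
$\tTheta(\Delta^{2-1/(r-1)})$ whenever $\Delta\le n/r$.

The upper bound is achieved by a deterministic algorithm that colors each edge
on arrival. The lower bound holds for randomized algorithms that may delay their
output and make polylogarithmically many passes.

For linear hypergraphs with $\Delta\le\sqrt n/r$ we determine the entire
tradeoff: with $\tO(ns)$ bits, $\tTheta(\Delta+\Delta^{2-1/(r-1)}/s)$ colors are
necessary and sufficient. In particular, the space needed for $\tO(\Delta)$
colors is $\tTheta(n\Delta^{1-1/(r-1)})$.
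\end{abstract}

\section{Introduction}

Coloring edges as they arrive has been studied at least since the work of
Bar-Noy, Motwani and Naor~\cite{BMN92}. It models a basic scheduling task.
Vertices are resources, an edge is a job that needs several resources at once,
and a color is a time slot. Jobs that share a resource must get different slots.
If each job needs $r$ of the $n$ resources and each resource is wanted by at most
$\Delta$ jobs, then giving every job its first free slot uses at most $r\Delta$
slots. This rule, however, keeps a full calendar for every resource.

Behnezhad, Derakhshan, Hajiaghayi, Knittel and Saleh~\cite{BDHKS19} began the
study of edge coloring without such calendars. They asked whether a graph can be
colored with $O(\Delta)$ colors in memory near-linear in $n$, and a sequence of
papers has reduced the number of colors from $O(\Delta^2)$ to
$\tO(\Delta^{4/3+\epsilon})$~\cite{CL21,ASZ22,SB24,CMZ24,CCZ25}. We consider the
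question for jobs that need $r\ge3$ resources, that is, for $r$-uniform
hypergraphs.

One simple method works for every $r$. Cut the stream into batches of $ns$ edges,
keep only the current batch in memory, and color each batch greedily from a fresh
palette of $r\Delta$ colors. This takes $\tO(ns)$ bits and $O(\Delta^2/s)$
colors, for $s\le\Delta$. For $r\ge3$ we know of no earlier algorithm that
improves on it polynomially, and of no earlier lower bound that rules out
$O(\Delta)$ colors in $\tO(n)$ bits. So the right exponent of $\Delta$ could have
been anything between $1$ and $2$.

\paragraph{Our Contributions:}
We show that the exponent is $2-\frac1{r-1}$ for every fixed $r\ge3$. It is $3/2$
for triples and $5/3$ for quadruples.

We give a deterministic online algorithm that colors every $r$-uniform hypergraph
with $\tO(\Delta^{2-1/(r-1)})$ colors in $\tO(n)$ bits
(Theorem~\ref{thm:upper}). If the hypergraph is \emph{linear}, meaning that two
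edges share at most one vertex, then $\tO(ns)$ bits suffice for
$\tO(\Delta+\Delta^{2-1/(r-1)}/s)$ colors (Theorem~\ref{thm:tradeoff}). Both
algorithms use a table of $\tO(n)$ bits that does not depend on the stream. It can
be found by exhaustive search within the space bound. Alternatively, a random
table is good for all streams at once with high probability.

We then prove that these bounds are optimal up to polylogarithmic factors. For
$n\ge r\Delta$, a randomized algorithm that makes $p$ passes with $S$ bits needs
\[
  \Omega\left(\frac{\Delta^{2-1/(r-1)}}{1+pS/n}\right)
\]
colors, even if it may announce the color of an edge at any time
(Theorem~\ref{thm:lower}). For $n\ge r^2\Delta^2$ the hard inputs are linear.
Thus randomness, delay and polylogarithmically many passes together save at most
a polylogarithmic factor.

\subsection{Related Work}

\paragraph{Streaming Edge Coloring of Graphs:}
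An edge coloring is as long as its input, so it is studied in the W-streaming
model~\cite{DFR09}, where the output is also a stream. After~\cite{BDHKS19},
Charikar and Liu~\cite{CL21} and Ansari, Saneian and Zarrabi-Zadeh~\cite{ASZ22}
obtained $O(\Delta^2/s)$ colors in $\tO(ns)$ space. Saneian and
Behnezhad~\cite{SB24} and Chechik, Mukhtar and Zhang~\cite{CMZ24} reached
$\tO(\Delta^{3/2})$ colors in $\tO(n)$ space, and Chechik, Chen and
Zhang~\cite{CCZ25} reached $\tO(\Delta^{4/3+\epsilon})$. For online algorithms,
Ghosh and Stoeckl~\cite{GS24} achieved $O(\Delta)$ colors in $\tO(n\sqrt\Delta)$
space. They also proved that a deterministic online algorithm with
$(2-o(1))\Delta$ colors needs $\Omega(n)$ bits.

We use several ideas from these papers. Building a color out of randomly shifted
vertex counters is from~\cite{SB24}. Passing the uncolored edges to a further
copy of the algorithm appears in~\cite{CMZ24}. Classifying vertices by their
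activity at several time scales appears in~\cite{CCZ25}, and both~\cite{GS24}
and~\cite{CCZ25} replace randomness by a fixed expanding structure. The main new
ingredient in our algorithm is that each edge chooses its own time scales, by a
theorem on fair division.

\paragraph{Vertex Arrivals:}
When each vertex of a graph arrives together with its edges, $O(\Delta)$ colors
are attainable in $\tO(n)$ space~\cite{GS24,SB24}. Our hard inputs arrive in this
way, so this result has no analogue for $r\ge3$.

\paragraph{Hypergraphs in Streams:}
Streaming \emph{vertex} coloring of hypergraphs was studied by Radhakrishnan,
Shannigrahi and Venkat~\cite{RSV15} and by Czumaj, Peng, Shi and
Sohler~\cite{CPSS26}. The latter show that $\tO(n)$ bits suffice to match the
worst-case offline number of colors up to a constant factor. Our results show that
edge coloring pays a polynomial factor instead.

\paragraph{Producing Distinct Values with Little Memory:}
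A vertex must never receive the same color twice. Menuhin and Naor~\cite{MN25}
studied a low-memory generator of permutations, which faces the same constraint.
Their lower bound uses the fact that two snapshots of the memory determine the
set of values produced between them. We use a version of this argument that
tolerates errors. The errors are handled by refining rectangles, in the spirit of
the protocol of Babai, Frankl and Simon~\cite{BFS86} for set disjointness under
product distributions.

\subsection{Results and Structure}

Write $k=r-1$.

\paragraph{Low-Memory Coloring:}
The algorithm stores the current batch, so the difficulty is to avoid conflicts
with forgotten batches. We make the color of an edge identify its batch to each
of its vertices. Part of the identification is \emph{public} and consists of some
bits of the batch number. The rest is \emph{private}: each vertex replaces the
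missing bits by counters of its own activity. A public bit is paid for once, while
a private one may be paid for $r$ times. On the other hand, private counters can be
shifted differently at different vertices, so they also separate edges inside a
batch.

Which bits should be private? The activity of each vertex defines a measure on
the bit positions. By a theorem of Stromquist and Woodall, a constant number of
intervals contain the same prescribed fraction of all these measures. There are
only polylogarithmically many such unions of intervals, so each can have its own
palette. We present the algorithm in Section~\ref{sec:upper}.

\paragraph{Trading Memory for Colors:}
With more memory we use longer batches. For linear hypergraphs this already gives
the optimal bound, except for edges with a vertex that is active in very few
batches. Such a vertex can afford to record a hash value for each of them. We
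treat this case in Section~\ref{sec:tradeoff}.

\paragraph{Lower Bound:}
The hard input is a sequence of stars, each joining a new hub to $\Delta$ random
$k$-tuples. We cut the stream into blocks that are somewhat larger than the
memory. The memory snapshots essentially divide the palette of each vertex into
one list per block, and these lists carry little information about the tuples. The
hubs force the lists to be spread over $\Delta$ colors. For $k$ unrelated lists to
share one of $\Delta$ colors, they must have about $\Delta^{1-1/k}$ colors each.
Section~\ref{sec:lower} makes this precise.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Logarithms are in base $2$, and $\eu$ is Euler's
number. The edge size $r=k+1\ge3$ is fixed and constants may depend on it. The
notation $\tO$ and $\tTheta$ hides factors $(\log n)^{O(1)}$. The input is an
$r$-uniform hypergraph on $[n]$ without repeated edges, and a bound
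$\Delta\le n^k$ on its degrees is known in advance. The \emph{$j$th vertex} of an
edge $\{v_1<\dots<v_r\}$ is $v_j$. A coloring is \emph{proper} if intersecting
edges have different colors.

\subsection{The Online and W-Streaming Models}

An algorithm with $S$ bits and $C$ colors reads the edges in an adversarial order,
has at most $2^S$ memory states between edges, and uses the palette $[C]$. It
cannot read its own output. An \emph{online} algorithm prints the color of each
edge before it reads the next one. A \emph{$p$-pass W-streaming} algorithm reads
the same stream $p$ times and may print (edge, color) pairs at any moment. It
\emph{succeeds} if it prints every input edge exactly once, prints nothing else,
and the coloring is proper. In the lower bound the algorithm also has free access
to its position in the stream, the number of the pass, and an unlimited random
string.

\subsection{Probability and Fair Division}

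We use two known results. The first is a standard form of the Chernoff bound.

\begin{proposition}\label{prop:chernoff}
Suppose that each of $m$ indicator variables equals $1$ with probability at most
$\rho$, conditioned on any values of the preceding ones. For $h\ge6m\rho$, their sum
is at least $h$ with probability at most $2^{-h}$.
\end{proposition}

\begin{proposition}[Stromquist and Woodall~\cite{SW85}]\label{prop:sw}
Let $\mu_1,\dots,\mu_m$ be finite non-atomic Borel measures on $[0,L]$ and let
$\lambda\in[0,1]$. There is a union $I$ of at most $m$ intervals such that
$\mu_j(I)=\lambda\,\mu_j([0,L])$ for every $j$.
\end{proposition}

\section{Low-Memory Coloring}\label{sec:upper}

Fix $1\le s\le\Delta/2$; the case of $\tO(n)$ bits is $s=1$. Rounding $\Delta$ up
and $s$ down, we assume that both are powers of two. We cut the stream into
\emph{batches} of $ns$ edges. There are at most $T=\Delta/s=2^L$ batches, and we
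number them $t=0,\dots,T-1$.

\subsection{Stamps}

We first describe the information that separates different batches.

\begin{definition}[Stamping scheme]
A \emph{stamping scheme} has $\tO(1)$ \emph{types}. Each type has parameters
$X,A_1,\dots,A_r,d_1,\dots,d_r$, which are powers of two bounded by a polynomial
in $n$. Deterministically and online, the scheme gives each edge a type, a
\emph{public stamp} $x\in\Z_X$, and \emph{private stamps} $a_j\in\Z_{A_j}$ for
$j\in[r]$, so that:
\begin{enumerate}
\item[(S1)] Two edges with the same type and the same $j$th vertex have the same
pair $(x,a_j)$ if and only if they are in the same batch.
\item[(S2)] In one batch, at most $d_j$ edges of the type have a given $j$th
vertex.
\end{enumerate}
\end{definition}

Fix a type and a nonempty $J\subseteq[r]$. Let $N_J=1$ if $J=[r]$, or if the input
is promised to be linear and $|J|\ge2$. Otherwise let $N_J=\min_{j\in J}d_j$. In
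every case, at most $N_J$ edges of this type in one batch have given vertices in
the positions $J$. The \emph{cost} of the type is
\begin{equation}\label{eq:cost}
  \max_{\emptyset\ne J\subseteq[r]}\ X\cdot N_J\cdot\prod_{j\in J}A_j .
\end{equation}

\paragraph{Plan of the proof:}
In Sections~\ref{sec:shifts} and~\ref{sec:colors} we turn any stamping scheme into
a coloring algorithm whose palette is about as large as the largest cost. In
Section~\ref{sec:scales} we construct a scheme of small cost.

\subsection{A Table of Shifts}\label{sec:shifts}

Set $\eps=1/(r2^r)$ and $K=12/\eps$. Let $M=n^{O(1)}$ be a power of two that
exceeds $ns$ and all parameters of all types, and let
$D=\lceil6\log M/\eps\rceil$. A \emph{table} consists of functions
$o_1,\dots,o_D:[n]\to\Z_M$. We call an index $i\in[D]$ a \emph{seed}.

\begin{lemma}\label{lem:table}
There is a table with the following property. Let $A\le M$ be a power of two, let
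$a:[n]\to\Z_A$, and let $w$ be nonnegative integer weights on $[n]$ with total
$W\le M$. Then there are sets $B_1,\dots,B_D\subseteq[n]$ with
$\sum_i w(B_i)\le\eps DW$ such that for every $i\in[D]$ and $y\in\Z_A$ the set
\[
  \{u\notin B_i:\ w(u)>0,\ a(u)+o_i(u)\equiv y \pmod A\}
\]
has at most one element or has weight at most $KW/A$.
\end{lemma}

\begin{proof}
List the elements of positive weight as $u_1,u_2,\dots$ in order of non-increasing
weight. Call $a(u)+o_i(u)\bmod A$ the \emph{bucket} of $u$ under seed $i$. Put
$u_q$ in $B_i$ if those of $u_1,\dots,u_{q-1}$ that share its bucket weigh more
than $KW/(2A)$ in total. Suppose a bucket has two or more elements outside $B_i$.
All but the last of them weigh at most $KW/(2A)$ together, and the last is no
heavier than the first. So their total weight is at most $KW/A$.

Now choose the table uniformly at random, and reveal its values at
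$u_1,u_2,\dots$ in turn. Under each seed, fewer than $2A/K$ buckets weigh more
than $KW/(2A)$. Hence $u_q\in B_i$ with conditional probability at most
$2/K=\eps/6$. Let $m_q=|\{i:u_q\in B_i\}|$. By Proposition~\ref{prop:chernoff},
\begin{equation}\label{eq:prefix}
  m_1+\dots+m_q\le\eps Dq
\end{equation}
fails with probability at most $2^{-\eps Dq}\le M^{-6q}$. This event is specified
by $A$, $W$ and the first $q$ triples $(u,a(u),w(u))$, for which there are at most
$M^{3q+2}\le M^{5q}$ choices. So with probability at least
$1-\sum_{q\ge1}M^{-q}>0$, inequality~\eqref{eq:prefix} holds for all $A$, $a$, $w$
and $q$. As the weights are non-increasing, summation by parts gives
$\sum_i w(B_i)=\sum_q m_q\,w(u_q)\le\eps DW$.
\end{proof}

We fix such a table. It occupies $\tO(n)$ bits, and so does a triple $(A,a,w)$.
Therefore exhaustive search finds it using $\tO(n)$ bits.

\subsection{From Stamps to Colors}\label{sec:colors}

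For an edge $e=\{v_1<\dots<v_r\}$ with private stamps $a_1,\dots,a_r$, and for a
vector of seeds $\vec\imath\in[D]^r$, the \emph{label} of $e$ is
$y=(y_1,\dots,y_r)$, where $y_j=a_j+o_{i_j}(v_j)\bmod A_j$. For each type define
the positive integer
\[
  F=K^r\cdot\max_{\emptyset\ne J\subseteq[r]}\frac{N_J}{\prod_{l\notin J}A_l}.
\]
Note that $XF\prod_{j}A_j$ is $K^r$ times the cost of the type.

\begin{claim}\label{clm:spread}
Let $E$ be a set of edges of one type in one batch. There are
$\vec\imath\in[D]^r$ and $E'\subseteq E$ with $|E'|\ge|E|/2$ such that, for every
$j$, at most $F$ edges of $E'$ have a given $j$th vertex and a given label.
\end{claim}

\begin{proof}
For $0\le h\le r$ and nonempty $J\subseteq[r]$ let
\[
  N^h_J=K^h\cdot\max_{J\subseteq J'\subseteq J\cup[h]}
        \frac{N_{J'}}{\prod_{l\in[h]\setminus J'}A_l}.
\]
Then $N^0_J=N_J$ and $N^r_J\le F$. Moreover, $N^h_J=KN^{h-1}_J$ if $h\in J$, and
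\begin{equation}\label{eq:rec}
  N^h_J=K\max\bigl\{N^{h-1}_{J\cup\{h\}},\ N^{h-1}_J/A_h\bigr\}
  \qquad\text{if }h\notin J.
\end{equation}
We choose $i_1,\dots,i_r$ in turn, along with sets
$E=E_0\supseteq\dots\supseteq E_r$, and remove at most $|E|/(2r)$ edges in each
step. The invariant is that, for every nonempty $J$, at most $N^h_J$ edges of
$E_h$ have given vertices in the positions $J$ and given values of
$y_1,\dots,y_h$. It holds for $h=0$, and for $h=r$ it proves the claim.

Consider step $h$. For sets $J$ that contain $h$ the invariant is inherited. For
each nonempty $J$ that does not contain $h$, partition $E_{h-1}$ according to the
vertices in the positions $J$ and the values $y_1,\dots,y_{h-1}$. For a part $Q$,
let $w(u)$ be the number of edges of $Q$ whose $h$th vertex is $u$. By (S1) these
edges have the same private stamp $a_h$, which we call $a(u)$. Apply
Lemma~\ref{lem:table} with $A=A_h$, and let seed $i$ remove the edges of $Q$ whose
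$h$th vertex is in $B_i$.

Over all $J$ and $Q$, an average seed removes at most
$2^{r-1}\eps|E|=|E|/(2r)$ edges. Let $i_h$ be a seed that removes no more, and let
$E_h$ be what remains. Consider the remaining edges of a part $Q$ that have a given
$y_h$. If they share their $h$th vertex, there are at most
$N^{h-1}_{J\cup\{h\}}$ of them. Otherwise there are at most
$K|Q|/A_h\le KN^{h-1}_J/A_h$. By~\eqref{eq:rec} the invariant is maintained.
\end{proof}

Property (S1) compares edges that contain a vertex in the same position. To reduce
to this case, define the \emph{shape} of an edge to be the list, over all $j<j'$,
of the most significant bit at which $v_j$ and $v_{j'}$ differ. There are $\tO(1)$
shapes. At that bit $v_j$ has a $0$ and $v_{j'}$ has a $1$. So if two edges of the
same shape share a vertex, it has the same position in both.

\begin{construction}[Coloring from stamps]\label{con:color}
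The algorithm stores the edges of the current batch with their colors. When an
edge $e$ arrives:
\begin{enumerate}
\item Compute its type, stamps and shape.
\item Go over the \emph{layers} $\ell=1,2,\dots$, and within each layer over all
$\vec\imath\in[D]^r$. Each choice determines a label $y$ and a \emph{class}
$(\text{type},\text{shape},\ell,\vec\imath,y)$. Put $e$ in the first class in which
every vertex of $e$ lies in fewer than $F$ stored edges.
\item Choose $z\in[rF]$ that was not chosen for any stored edge of this class that
meets $e$.
\item Print the color $(\text{class},x,z)$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:color}
Given a stamping scheme in which every type has cost at most $Z$,
Construction~\ref{con:color} produces a proper coloring with $\tO(Z)$ colors. It
uses $\tO(ns)$ bits in addition to the memory of the scheme.
\end{lemma}

\begin{proof}
Step 2 ends because an unused layer accepts every edge. Step 3 is possible because
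fewer than $rF$ stored edges of the class meet $e$.

Suppose that two edges share a vertex and get the same color. They have the same
shape, so the vertex has the same position $j$ in both. They agree on $i_j$ and
$y_j$, and hence on $a_j$. They also agree on the type and on $x$, so by (S1) they
are in the same batch. But then Step 3 gave them different values of $z$. Thus the
coloring is proper.

Next we bound the number of layers. Fix a batch, a type, a shape and a layer. Let
$E$ be the set of edges that reach this layer, and let $G\subseteq E$ be those that
stay in it. Take $\vec\imath$ and $E'$ from Claim~\ref{clm:spread}. Call a pair
$(v,y)$ \emph{full} if, at the end of the batch, $v$ lies in $F$ edges of the class
given by $\vec\imath$ and $y$. There are at most $r|G|/F$ full pairs. Each edge of
$E'\setminus G$ was refused under $\vec\imath$, so its label and one of its
vertices form a full pair. Each full pair accounts for at most $F$ edges of $E'$.
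Therefore
\[
  |E|/2\le|E'|\le|G|+r|G| .
\]
Every layer keeps a constant fraction of the edges that reach it, so $O(\log n)$
layers are used. The number of colors of a type is thus
$\tO(XF\prod_jA_j)=\tO(Z)$. The memory holds only the table and one batch.
\end{proof}

\subsection{Dividing the Time Scales}\label{sec:scales}

For $0\le\ell\le L$, an \emph{$\ell$-window} is a maximal set of batches with the
same value of $\lfloor t/2^\ell\rfloor$. For each vertex $v$ and each $\ell$ we
maintain the number $g_\ell(v)$ of edges at $v$ seen so far in the current
$\ell$-window, including the current edge. These counters take $\tO(n)$ bits.

When an edge $\{v_1<\dots<v_r\}$ arrives, let
\[
  b_{j,\ell}=\lfloor\log g_\ell(v_j)\rfloor,\qquad
  d_j=2^{b_{j,0}},\qquad
  f_j=\min\{T,\Delta/d_j\}.
\]
We call $(d_1,\dots,d_r)$ the \emph{profile} of the edge. At most $d_j$ edges at a
vertex $v$ in one batch find $g_0(v)$ in the range $[d_j,2d_j)$. So (S2) holds
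whenever the type includes the profile. Also, $g_0(v)$ reaches $d_j$ in at most
$f_j$ batches.

\begin{lemma}\label{lem:scales}
Assign a rational number $\lambda\in[0,1]$ to each profile. There is a stamping
scheme with $\tO(n)$ bits of memory whose types include the profile and satisfy
\[
  X=O(T^{1-\lambda})\qquad\text{and}\qquad A_j=O(f_j^{\lambda})\quad(j\in[r]).
\]
\end{lemma}

\begin{proof}
Consider an edge in batch $t$. Let $\mu_j$ be the measure on $[0,L]$ with density
$b_{j,\ell+1}-b_{j,\ell}\ge0$ on $[\ell,\ell+1]$. Its total mass is at most
$\log(\Delta/d_j)$. Apply Proposition~\ref{prop:sw} to $\mu_1,\dots,\mu_r$ and the
length measure, and shrink each interval until its endpoints are integers. We get
a union $I$ of at most $r+1$ disjoint intervals with integer endpoints such that
\begin{equation}\label{eq:I}
  \lambda L-2(r+1)\le|I|\le\lambda L,\qquad
  \mu_j(I)\le\lambda\log(\Delta/d_j)\quad(j\in[r]).
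\end{equation}
There are $\tO(1)$ unions of this form, and the scheme takes the first that
satisfies~\eqref{eq:I}. The type of the edge consists of the profile, the set $I$,
and the numbers $b_{j,\ell}$ for all $j$ and all endpoints $\ell$ of $I$. There are
$\tO(1)$ types.

Number the bits of $t$ from $0$, least significant first, and say that bit $\ell$
is \emph{inside} $I$ if $[\ell,\ell+1]\subseteq I$. The public stamp consists of
the bits of $t$ that are not inside $I$. So $X=2^{L-|I|}=O(T^{1-\lambda})$.

If $f_j=T$, then $a_j$ consists of the bits inside $I$. Here $A_j\le T^\lambda$,
and (S1) holds because $(x,a_j)$ is just $t$.

If $f_j<T$, then $a_j$ has one digit for each interval $[\alpha,\beta]$ of $I$,
namely
\begin{equation}\label{eq:digit}
  \left\lfloor\frac{g_\beta(v_j)-g_\alpha(v_j)}{2^{b_{j,\alpha}}}\right\rfloor
  \ <\ 2^{\,b_{j,\beta}-b_{j,\alpha}+1}.
\end{equation}
By~\eqref{eq:I} we get $A_j\le2^{r+1+\mu_j(I)}=O(f_j^\lambda)$.

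It remains to check (S1) in this case. Take two edges with the same type and the
same $j$th vertex $v$. The numerator in~\eqref{eq:digit} counts the edges at $v$ in
the current $\beta$-window that precede the current $\alpha$-window. It does not
change during a batch, so edges of the same batch get the same $(x,a_j)$. Suppose
the edges are in batches $t<t'$, and let $\ell$ be the highest bit at which $t$ and
$t'$ differ. If this bit is not inside $I$, the public stamps differ. Otherwise
$\alpha\le\ell<\beta$ for some interval $[\alpha,\beta]$ of $I$. The two batches
then lie in the same $\beta$-window and in different $\alpha$-windows. The
$\alpha$-window of $t$ contains at least $2^{b_{j,\alpha}}$ edges at $v$. They are
counted in the numerator at $t'$, in addition to all the edges counted at $t$.
Hence the digit at $t'$ is strictly larger.
\end{proof}

\paragraph{Summing up:}
All that is left is to choose $\lambda$ for each profile.

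\begin{theorem}\label{thm:upper}
For every $r\ge3$ there is a deterministic online algorithm that properly colors
$r$-uniform hypergraphs with $\tO(\Delta^{2-1/(r-1)})$ colors using $\tO(n)$ bits.
More generally, for $1\le s\le\Delta/2$, it uses $\tO(s(\Delta/s)^{2-1/(r-1)})$
colors and $\tO(ns)$ bits.
\end{theorem}

\begin{proof}
Write $f_j=T^{1-\delta_j}$ with $\delta_j\in[0,1]$, so that
$d_j\le\Delta/f_j=sT^{\delta_j}$. Apply Lemma~\ref{lem:scales} with
\[
  \lambda=\delta/k,\qquad\text{where }\ \delta=\min\{1,\ \delta_1+\dots+\delta_r\}.
\]
By Lemma~\ref{lem:color} it suffices to show that every term of~\eqref{eq:cost} is
$O(sT^{2-1/k})$. Fix $J$, and let $q=|J|$ and $\sigma=\sum_{j\in J}\delta_j$. Then
$X\prod_{j\in J}A_j=O(T^{1-\lambda+\lambda(q-\sigma)})$.

If $J=[r]$, then $N_J=1$ and $\sigma\ge\delta$. The exponent of $T$ is at most
$1+\lambda(k-\delta)=1+\delta-\delta^2/k$.

If $q\le k$, then $N_J\le sT^{\sigma/q}$. The term is $O(sT^{\psi})$ for
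\[
  \psi=1-\lambda+\lambda q+\sigma\,(1/q-\lambda),
\]
which is non-decreasing in $\sigma$ because $\lambda\le1/q$. When $\delta=1$ we use
$\sigma\le q$ and get $\psi\le2-1/k$. When $\delta<1$ we have $\sigma\le\delta$,
and
\[
  \psi\ \le\ 1-\frac\delta k-\frac{\delta^2}k+\delta\Bigl(\frac qk+\frac1q\Bigr)
      \ \le\ 1+\delta-\frac{\delta^2}k ,
\]
where the last step holds since $q/k+1/q\le1+1/k$ for $1\le q\le k$.

Finally, for $k\ge2$ the function $1+\delta-\delta^2/k$ increases on $[0,1]$, so it
is at most $2-1/k$.
\end{proof}

The theorem extends to edges of size at most $r$. Pad the $q$th edge of the stream
with dummy vertices $(j,\lceil q/\Delta\rceil)$, one for each missing position $j$.
This adds $O(n)$ vertices, each of degree at most $\Delta$.

\section{Trading Memory for Colors}\label{sec:tradeoff}

In Theorem~\ref{thm:upper}, multiplying the memory by $s$ divides the palette by
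$s^{1-1/k}$. We now show that for linear hypergraphs it can be divided by $s$. We
keep the notation of Section~\ref{sec:upper}. Degrees in a linear hypergraph are
below $n/2$, so $T\le\Delta\le n$ even after rounding. We may therefore identify
batch numbers with elements of $[n]$ and apply the table to them.

\subsection{Ledgers}

Fix a power of two $X\le T$. We will use the hash value $x_i(t)=o_i(t)\bmod X$ as a
public stamp. A \emph{ledger} supplies private stamps that tell apart the batches
with equal hash values. Its construction follows the layering method that obtains
online matchings from expanders; see Musatov, Romashchenko and Shen~\cite{MRS11}.

\begin{lemma}\label{lem:ledger}
For every $f\le T$ there is a deterministic data structure of $\tO(\min\{f,X\})$
bits, not counting the table, that receives up to $f$ distinct batch numbers one at
a time. For each number $t$ it \emph{permits} more than $(1-1/r)D$ seeds, and for
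each permitted seed $i$ it returns a stamp $a_i(t)$ from a range of size
$\tO(1+f/X)$. If $i$ is permitted for both $t$ and $t'\ne t$, then
$(x_i(t),a_i(t))\ne(x_i(t'),a_i(t'))$.
\end{lemma}

\begin{proof}
Let $H=\lceil Kf/X\rceil$. The ledger has layers. For each $i$ and $x$, a layer
counts the numbers $t$ placed in it that have $x_i(t)=x$. A counter is \emph{full}
if it is at least $H$. A new number $t$ goes to the first layer in which fewer than
$D/r$ of its $D$ counters are full. The seeds whose counters are not full are
permitted, and $a_i(t)$ consists of the layer and the current value of the counter.
Then all $D$ counters are incremented. Stamps issued from the same counter are
distinct, which gives the last assertion.

Fix a layer. Let $G$ be the set of numbers placed in it and $R$ the set of numbers
that it refuses. Apply Lemma~\ref{lem:table} with $A=X$, $a=0$ and the indicator of
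$R$ as weights. Under seed $i$, at most $H$ elements of $R\setminus B_i$ have any
given hash value, and at most $|G|/H$ counters ever become full. Each element of
$R$ met at least $D/r$ full counters, so
\[
  |R|\cdot D/r\ \le\ \eps D|R|+D|G| .
\]
As $\eps\le1/(2r)$, we get $|R|\le2r|G|$. Hence there are $O(\log n)$ layers, and
the range of the stamps has size $O(H\log n)$. Storing only the nonzero counters
gives the space bound.
\end{proof}

\subsection{Back to the Coloring Algorithm}

Assume $s\le\Delta^{1-1/k}$, so that $T\ge\Delta^{1/k}$. Our target is
\[
  Z=T\Delta^{1-1/k}=\Delta^{2-1/k}/s\ \ge\ \Delta .
\]
For linear hypergraphs the cost~\eqref{eq:cost} is the largest of $X\prod_jA_j$ and
the $r$ numbers $XA_jd_j$. We choose how to stamp an edge according to
$f=\min_jf_j$, which is determined by its profile. Properties (S1) and (S2) concern
one type at a time, so different profiles may use different schemes.

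\begin{claim}\label{clm:often}
Edges with $f\ge s$ can be stamped at cost $O(Z)$ using $\tO(n)$ bits.
\end{claim}

\begin{proof}
Write $T=\Delta^\tau$ and $f=\Delta^\varphi$, and let $\omega=(k-1)\tau+\varphi$.
Since $k\ge2$ and $Tf\ge Ts=\Delta$, we have $\omega\ge1$. Apply
Lemma~\ref{lem:scales} with $\lambda=(1-1/k)/\omega$. One of the $f_j$ equals $f$
and the other $k$ are at most $T$, so
\[
  X\prod_jA_j=O\bigl(T\cdot(T^{k-1}f)^\lambda\bigr)=O(T\Delta^{\omega\lambda})=O(Z).
\]
Next, $(1-1/k)(\tau-\varphi)=\omega/k-\varphi$. It follows that
$\varphi+\lambda(\tau-\varphi)=1/k+\varphi-\varphi/\omega\ge1/k$, that is,
$(1-\lambda)(\tau-\varphi)\le\tau-1/k$. Using $d_j\le\Delta/f_j$ we get
\[
  XA_jd_j=O\bigl(\Delta(T/f_j)^{1-\lambda}\bigr)
         =O\bigl(\Delta^{1+(1-\lambda)(\tau-\varphi)}\bigr)=O(Z).\qedhere
\]
\end{proof}

\begin{claim}\label{clm:rare}
Edges with $f<s$ can be stamped at cost $\tO(Z)$ using $\tO(ns)$ bits.
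\end{claim}

\begin{proof}
Fix a profile, and let $X$ be the least power of two that is at least
$\max\{f,T/\Delta^{1/k}\}$. Then $X\le T$, and either $X=f$ or
$X\le2T/\Delta^{1/k}$. Say that $v$ is \emph{$j$-active} in a batch if it is the
$j$th vertex of some edge of that batch with this profile. This happens in at most
$f_j$ batches. Position $j$ gets its private stamp in one of three ways.
\begin{enumerate}
\item[(a)] If $\min\{f_j,X\}\le s$, every vertex keeps a ledger of the batches in
which it is $j$-active. This takes $\tO(ns)$ bits, and $A_j=\tO(1+f_j/X)$.
\item[(b)] Otherwise, if $f_j\le T/X$, the stamp is the number of earlier batches
in which the vertex was $j$-active, and all seeds are permitted. Here $A_j=f_j$.
\item[(c)] Otherwise all vertices share one ledger, which receives every batch.
This takes $\tO(T)=\tO(n)$ bits, and $A_j=\tO(T/X)$.
\end{enumerate}
A ledger receives a batch only once, and its answers are kept until that batch
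ends. Each position of an edge forbids fewer than $D/r$ seeds, so some seed $i$ is
permitted by all of them. The type of the edge is its profile together with the
first such $i$. Its public stamp is $x_i(t)$, and its private stamps are those for
seed $i$. Property (S1) follows from Lemma~\ref{lem:ledger} in cases (a) and (c),
and is immediate in case (b).

In all three cases $A_j=\tO(T/X)$. A position with $f_j=f$ is in case (a) and has
$A_j=\tO(1)$. Therefore
\[
  X\prod_jA_j=\tO\bigl(T\cdot(T/X)^{k-1}\bigr)=\tO(T\Delta^{1-1/k})=\tO(Z).
\]
In case (a) we have $XA_jd_j=\tO(Xd_j+f_jd_j)=\tO(Z)$, because $f_jd_j\le\Delta$
and $Xd_j\le\max\{fd_j,2Z\}\le2Z$. In cases (b) and (c) we have $X>s>f$, so
$X\le2T/\Delta^{1/k}$. We also have $A_j=\tO(f_j)$ there, and thus
$XA_jd_j=\tO(X\Delta)=\tO(Z)$.
\end{proof}

The two claims and Lemma~\ref{lem:color} give the result of this section. For
$s>\Delta^{1-1/k}$ we leave the extra memory unused.

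\begin{theorem}\label{thm:tradeoff}
For every $r\ge3$ and $s\ge1$ there is a deterministic online algorithm that
properly colors linear $r$-uniform hypergraphs with
$\tO(\Delta+\Delta^{2-1/(r-1)}/s)$ colors using $\tO(ns)$ bits.
\end{theorem}

\section{Tight Lower Bound on the Number of Colors}\label{sec:lower}

Let $n\ge r\Delta$. Rounding down, we assume that $\Delta$ is a power of two. Put
$m=\lfloor n/(r\Delta)\rfloor$ and $N=m\Delta$, so that $n/(2r)\le N\le n/r$.

\begin{construction}[Random stars]\label{con:hard}
There are $k$ parts $V_1,\dots,V_k$ of $N$ \emph{ordinary} vertices each. Each part
is divided into $m$ groups of $\Delta$ vertices, indexed by $\Z_m$. There are also
$N$ \emph{hubs} $(i,x)\in[\Delta]\times\Z_m$. The remaining vertices are isolated.

The hub $(i,x)$ is associated with group $x+ji$ of $V_j$, for each $j\in[k]$. Its
\emph{star} is formed by partitioning these $k$ groups into $\Delta$ tuples with one
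vertex from each group, using $k-1$ uniformly random bijections, and adding the hub
to each tuple. All bijections are independent. The stream has $\Delta$ rounds, and
round $i$ presents the stars of the hubs $(i,x)$ one after another, each ordered by
its vertices in $V_1$.
\end{construction}

There are $N\Delta$ edges, and all hubs and ordinary vertices have degree $\Delta$.
If $n\ge r^2\Delta^2$, the hypergraph is linear. Indeed, edges of one star share
only the hub. If the stars of $(i,x)$ and $(i',x')$ use the same groups in two parts
$V_j$ and $V_{j'}$, then $m$ divides $(j-j')(i-i')$. Since $m\ge r\Delta$, this
forces $i=i'$ and then $x=x'$.

A given set of $q$ edges with the same hub appears with probability either $0$ or
$((\Delta-q)!/\Delta!)^{k-1}$. Also
$\Delta!/(\Delta-q)!\ge(\Delta!)^{q/\Delta}\ge(\Delta/\eu)^q$. The stars are
independent, so for every fixed set $Y$ of edges,
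\begin{equation}\label{eq:spread}
  \Pr[\text{all edges of $Y$ appear}]\le(\eu/\Delta)^{(k-1)|Y|}.
\end{equation}

Consider a $p$-pass algorithm with $S$ bits and $C=\gamma\Delta$ colors that
succeeds on this distribution with probability at least $2/3$. Clearly
$\gamma\ge1$. By fixing the best random string we may assume that the algorithm is
deterministic. Let $d$ be the least power of two with $d\ge\max\{1,16pS/N\}$. We
assume that
\begin{equation}\label{eq:assume}
  \gamma d\le\xi\,\Delta^{1-1/k}
\end{equation}
for a small constant $\xi=\xi(r)\le1/(40k)$, and derive a contradiction. The
assumption implies that $d<\Delta$ and that $\Delta\ge1/\xi$. So by the choice of
$\xi$ we may treat $\Delta$ as larger than any given constant.

Cut the stream into $T=\Delta/d$ \emph{blocks} of $d$ rounds each. The blocks are
independent and have $Nd$ edges each. Whatever is printed while the algorithm reads
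block $t$, in any pass, is said to be printed \emph{by} block $t$. Output at the
start or the end of a pass is attributed to the first or the last block,
respectively. An edge is \emph{displaced} if it is printed by a block other than its
own.

\begin{claim}\label{clm:displaced}
The probability that the algorithm succeeds and displaces at least $N\Delta/8$
edges is at most $1/12$.
\end{claim}

\begin{proof}
In this event some block $t$ has at least $Nd/8$ displaced edges. Fix $t$ and the
contents of all other blocks. What those blocks print is determined by the $p$
memory states at the end of block $t$. So there are at most $2^{pS}$ possibilities
for the set $Y$ of edges that they print and whose hubs belong to block $t$. Success
requires all of $Y$ to appear. If $|Y|\ge Nd/8$, this has probability at most
$2^{-Nd/8}$ by~\eqref{eq:spread}. The total probability is at most
$T\cdot2^{pS-Nd/8}\le N2^{-N/16}\le1/12$.
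\end{proof}

Our next goal is to divide the palette of every ordinary vertex among the blocks.

\begin{definition}[List system]
A \emph{list system} gives each ordinary vertex $v$ a partition of $[C]$ into lists
$L_1(v),\dots,L_T(v)$, some of which may be empty. A colored edge of block $t$
\emph{obeys} the system if its color is in $L_t(v)$ for each of its $k$ ordinary
vertices $v$. An input \emph{fits} the system if it has a proper coloring in which
at least $3/4$ of the edges obey.
\end{definition}

We show that a successful algorithm yields a small family of list systems such that
a constant fraction of the inputs fit one of them. We need an elementary fact.

\begin{claim}\label{clm:two}
Let independent events have probabilities $\rho_1\ge\rho_2\ge\dots\ge\rho_T$. If two
or more of them occur with probability at most $\eta\le1/4$, then
$\rho_2+\dots+\rho_T\le4\sqrt\eta$.
\end{claim}

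\begin{proof}
Let $\sigma=\rho_2+\dots+\rho_T$. The probabilities of even index sum to at least
$\sigma/2$, and so do those of odd index. Hence an event of each parity occurs with
probability at least $(1-\eu^{-\sigma/2})^2$. It follows that
$\sigma/2\le-\ln(1-\sqrt\eta)\le2\sqrt\eta$.
\end{proof}

\begin{lemma}\label{lem:few}
There is a family of at most $2^{N\Delta/2}$ list systems such that, with
probability at least $1/3$, the input fits one of them.
\end{lemma}

\begin{proof}
A \emph{rectangle} is a set of inputs of the form $R_1\times\dots\times R_T$, where
$R_t$ is a set of possible contents of block $t$. Conditioned on a rectangle, the
blocks remain independent. Take a snapshot of the memory at the end of each block
in each pass. The inputs with a given sequence of snapshots form a rectangle, and
within it the output of block $t$ depends only on the contents of block $t$. There
are at most $2^{pST}\le2^{N\Delta/16}$ such rectangles.

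For an ordinary vertex $v$ and a color $c$, say that a block \emph{uses} $(v,c)$ if
it prints an edge that contains $v$ with color $c$. In a successful run no pair is
used by two blocks. Set $\eta=(384k\gamma)^{-2}$. Call a nonempty subrectangle of a
snapshot rectangle \emph{stable} if, conditioned on it, each pair $(v,c)$ is used by
two or more blocks with probability at most $\eta$.

We refine the snapshot rectangles for $h=\lceil3/\eta\rceil$ steps. In one step, for
each unstable rectangle, we pick a pair $(v,c)$ that witnesses its instability. We
replace the rectangle by at most $T+1$ subrectangles: the one where no block uses
$(v,c)$, and for each $t$ the one where only block $t$ uses it. The inputs left out
are failures of the algorithm, and they form more than an $\eta$ fraction of the
rectangle. So after $h$ steps the unstable rectangles have total probability at most
$(1-\eta)^h<1/12$. The logarithm of the number of stable rectangles is at most
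\[
  N\Delta/16+h\log(T+1)\ \le\ N\Delta/16+O(\Delta^{2-2/k}\log\Delta)\ \le\ N\Delta/2,
\]
where the first inequality uses~\eqref{eq:assume}, and the second holds because
$N\ge\Delta$ and $\Delta$ is large.

Each stable rectangle defines a list system: put $c$ in $L_t(v)$ for the block $t$
that is most likely to use $(v,c)$ in the rectangle, breaking ties arbitrarily. A
\emph{violation} is a triple $(t,v,c)$ such that block $t$ uses $(v,c)$ and
$c\notin L_t(v)$. For a fixed pair, the events that the various blocks use it are
independent in the rectangle. By Claim~\ref{clm:two}, the expected number of
violations is at most $kNC\cdot4\sqrt\eta=N\Delta/96$. By Markov's inequality, there
are $N\Delta/8$ or more with conditional probability at most $1/12$.

Together with Claim~\ref{clm:displaced}, we find that with probability at least
$2/3-3/12>1/3$ the run succeeds, the input lies in a stable rectangle, and there are
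fewer than $N\Delta/8$ displaced edges and fewer than $N\Delta/8$ violations. An
edge that is not displaced and does not obey causes a violation. Different edges
cause different violations, since the coloring is proper. So at least $3/4$ of the
edges obey.
\end{proof}

On the other hand, a list system that is fixed in advance almost never fits.

\begin{lemma}\label{lem:fixed}
The input fits a given list system with probability at most $2^{-N\Delta}$.
\end{lemma}

\begin{proof}
For a hub $u$ of block $t$, a color $c$ and $j\in[k]$, let $n_j(u,c)$ be the number
of vertices $v$ with $c\in L_t(v)$ in the group of $V_j$ associated with $u$. Each
ordinary vertex lies in $d$ stars of each block, and its lists partition $[C]$.
Hence
\begin{equation}\label{eq:mass}
  \sum_{u,c}n_j(u,c)=NCd=\gamma d\cdot N\Delta\qquad(j\in[k]).
\end{equation}
Let $\kappa=4k\gamma d$, and call $c$ \emph{popular} at $u$ if $n_j(u,c)>\kappa$ for
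some $j$. By~\eqref{eq:mass} there are at most $N\Delta/4$ popular pairs $(u,c)$. A
proper coloring uses each color at most once at each hub. So at most a quarter of
the edges get a color that is popular at their hub.

Call a possible edge with hub $u$ in block $t$ \emph{lucky} if the lists $L_t(v)$ of
its ordinary vertices share a color that is not popular at $u$. This depends only on
the list system. An input that fits must contain at least $q=N\Delta/2$ lucky edges.
The number of lucky possible edges is
\[
  \Lambda\ \le\sum_{(u,c)\text{ not popular}}\ \prod_{j=1}^kn_j(u,c)
  \ \le\ \kappa^{k-1}\sum_{u,c}n_1(u,c)\ \le\ \kappa^kN\Delta .
\]
Therefore the probability that the input fits is at most
\[
  \binom{\Lambda}{q}\Bigl(\frac{\eu}{\Delta}\Bigr)^{(k-1)q}
  \ \le\ \Bigl(\frac{2\,\eu^k\kappa^k}{\Delta^{k-1}}\Bigr)^{q}
  \ \le\ \bigl(2\,(4\eu k\xi)^k\bigr)^{q}\ \le\ 4^{-q}.
\]
Here the first expression is a union bound using~\eqref{eq:spread}. The three
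inequalities follow from $\binom\Lambda q\le(\eu\Lambda/q)^q$,
from~\eqref{eq:assume}, and from $\xi\le1/(40k)$ and $k\ge2$, respectively.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $r\ge3$ and $n\ge r\Delta$. Suppose that a randomized $p$-pass W-streaming
algorithm with $S$ bits and $C$ colors succeeds with probability at least $2/3$ on
every $r$-uniform hypergraph with $n$ vertices and maximum degree at most $\Delta$.
Then
\[
  C=\Omega\left(\Delta+\frac{\Delta^{2-1/(r-1)}}{1+pS/n}\right).
\]
If $n\ge r^2\Delta^2$, this holds even for algorithms that are required to succeed
only on linear hypergraphs.
\end{theorem}

\begin{proof}
We have $C\ge\Delta$. Under~\eqref{eq:assume}, Lemmas~\ref{lem:few}
and~\ref{lem:fixed} give $1/3\le2^{N\Delta/2}\cdot2^{-N\Delta}$, which is false.
Hence $C=\gamma\Delta>\xi\Delta^{2-1/k}/d$, and $d=O(1+pS/n)$.
\end{proof}

Theorems~\ref{thm:upper}, \ref{thm:tradeoff} and~\ref{thm:lower} together give the
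tight bounds.

\begin{corollary}
Fix $r\ge3$. The following statements hold both for deterministic online algorithms
and for randomized W-streaming algorithms with $\tO(1)$ passes.
\begin{enumerate}
\item For $r$-uniform hypergraphs with $\Delta\le n/r$, the optimal number of colors
with $\tO(n)$ bits is $\tTheta(\Delta^{2-1/(r-1)})$.
\item For linear $r$-uniform hypergraphs with $\Delta\le\sqrt n/r$, and for every
$s\ge1$, the optimal number of colors with $\tO(ns)$ bits is
$\tTheta(\Delta+\Delta^{2-1/(r-1)}/s)$.
\end{enumerate}
\end{corollary}

\section{Graphs, Large Intersections and Explicit Tables}

\paragraph{Graphs:}
Section~\ref{sec:upper} uses $k\ge2$ only in the last line of the proof of
Theorem~\ref{thm:upper}. For $k=1$ the maximum of $1+\delta-\delta^2$ is $5/4$. So
the same algorithm colors simple graphs online with $\tO(\Delta^{5/4})$ colors in
$\tO(n)$ bits. This is fewer than the $\tO(\Delta^{4/3+\epsilon})$ colors
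of~\cite{CCZ25}, whose algorithm delays its output but uses explicit expanders. We
do not claim that $5/4$ is optimal, and our lower bound gives nothing for graphs.

\paragraph{Large Intersections:}
For hypergraphs that are not linear, our bounds match when the memory is $\tO(n)$.
For larger $s$, Theorems~\ref{thm:upper} and~\ref{thm:lower} differ by a factor of
at most $\tO(s^{1/(r-1)})$. The loss comes from sets of vertices that lie together
in many edges of one batch.

\medskip\noindent
{\bf Question:} Does Theorem~\ref{thm:tradeoff} hold for all $r$-uniform
hypergraphs?

\paragraph{Explicit Tables:}
Given the table, our algorithms run in polynomial time. Our only deterministic way
of finding the table takes exponential time.

\medskip\noindent
{\bf Question:} Can a table as in Lemma~\ref{lem:table}, with $D$ and $K$
polylogarithmic in $n$, be constructed in deterministic polynomial time?

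\end{document}
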